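\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Erd\H{o}s--Hajnal Property for the Graph\\
with Edge Set $\{ab,bc,cd,de,af,bf,df\}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Tran and Nguyen that the graph with
edge set $\{ab,bc,cd,de,af,bf,df\}$ is Erd\H{o}s--Hajnal. A minimisation
lemma replaces iterative sparsification, and a partition defined by the
largest components of non-neighbourhoods replaces the analysis of combs.
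No five-vertex case of the conjecture is assumed, and the case of the
five-vertex path is reproved along the way.
\end{abstract}

\begingroup
\footnotesize
\tableofcontents
\endgroup

\section{Introduction}
\label{sec:introduction}

Let $\hom(G)=\max\{\alpha(G),\omega(G)\}$ be the largest order of a stable
set or clique in a graph $G$. We call a graph $H$
\emph{Erd\H{o}s--Hajnal} if, for some $\tau>0$, the inequality
\begin{equation}
                         \hom(G)\geq |G|^\tau
 \label{eq:EH}
\end{equation}
holds whenever $G$ is \emph{$H$-free}, that is, has no induced copy of $H$.
The conjecture of Erd\H{o}s and Hajnal~\cite{EH} is that all graphs have
this property. For arbitrary $H$, the best known lower bound is
$2^{\Omega(\sqrt{\log|G|\log\log|G|})}$, due to Buci\'c, Nguyen, Scott, and
Seymour~\cite{BNSS}.

A graph is Erd\H{o}s--Hajnal exactly when its complement is, and Alon, Pach,
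and Solymosi~\cite{APS} reduced the conjecture to prime graphs. Graphs with
at most four vertices were treated in~\cite{EH}. The prime five-vertex cases
are the bull, due to Chudnovsky and Safra~\cite{CS}; the cycle $C_5$, due to
Chudnovsky, Scott, Seymour, and Spirkl~\cite{C5}; and the path $P_5$ with its
complement, the \emph{house}, due to Nguyen, Scott, and Seymour~\cite{NSS7}.

\subsection{Earlier six-vertex results and what is new here}

The first prime six-vertex examples came from the work of Nguyen, Scott, and
Seymour on leaves~\cite{NSS4}. Huang, Ju, and Zhou~\cite{HJZ} added the
$E$-graph and the Bird, by developing the proof for $P_5$ into a framework
based on combs. Tran and Nguyen~\cite{TN} extended that framework to the
graph $F$ with vertices $a,b,c,d,e,f$ and
\[
                  E(F)=\{ab,bc,cd,de,af,bf,df\}.
\]
Since then, all paths have been settled by Nguyen~\cite{Nguyen} and by
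Huang, Zhou, and Zhou~\cite{HZZ}, and~\cite{Nguyen} also covers two infinite
families containing the $E$-graph and the Bird. The graphs in these later
results are chordal, whereas $F$ and $\overline F$ both contain an induced
$C_4$. The proof in~\cite{TN} is the only previous proof for $F$ that we know.

That proof has two long parts. One classifies the adjacency between the teeth
of a comb, using linear algebra over $\mathbb F_2$, two auxiliary graphs, and
a probabilistic aggregation lemma. The other carries the result through two
rounds of iterative sparsification, each in several stages. We replace the
first part by Lemmas~\ref{lem:cells} and~\ref{lem:rectangle}, and the
iterations in the second by Lemma~\ref{lem:core}.
Table~\ref{tab:inputs} compares the results that the two proofs quote.

\begin{table}[ht]
\centering
\footnotesize
\caption{Results quoted in the two proofs.}
\label{tab:inputs}
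\vspace{6pt}
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Result} & \textbf{In~\cite{TN}} & \textbf{Here}\\
\midrule
Graphs on at most four vertices & used & used for $P_4$ and $C_4$\\
Theorems of R\"odl and of Buci\'c--Fox--Pham & used & used\\
The theorem for $P_5$ & used & reproved\\
The theorems for $C_5$ and the bull & used & not needed\\
Substitution and leaf/co-leaf closure & used & not needed\\
Comb lemma and blockade conversion lemmas & used & not needed\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Main theorem and outline of the proof}

\begin{theorem}[Tran--Nguyen~\cite{TN}]
\label{thm:main}
There is $\tau>0$ such that every $F$-free graph $G$ satisfies
$\hom(G)\geq|G|^\tau$.
\end{theorem}

We exclude $T=\overline F$. The same argument applies to the house $T-f$, so
we run it first for the house and then for $T$.

Given a set function $\mu$ that is superadditive on complete and anticomplete
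pairs, we choose a vertex set minimising a product of powers of $\mu$, the
sparsity, and the order. We call it a \emph{core}. A core is sparse, has no
much sparser or very dense subset of polynomial relative size, and cannot be
split in a way that gains much in $\mu$.

Inside a core $R$, group the vertices $v$ into \emph{cells} according to the
largest component of $G[R\setminus N[v]]$. Many large cells give a pure
blockade, whatever the graph is. If the cells are small and $R$ lies in the
neighbourhood of a vertex $r$, then excluding $T$ forces most non-neighbours
of $r$ to have very few neighbours in the small cells. Applying this to two
nested cores gives a long blockade whose pairs are complete or sparse. We
then find such a blockade in a third core, taken with $\mu=\alpha\omega$. One
of its blocks is anticomplete to nearly the whole core, which is impossible.

Several ingredients are borrowed. The plan of first building such a blockade
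and then averaging over its blocks is due to Nguyen, Scott, and
Seymour~\cite{NSS7}; we use it in the form developed in~\cite{HJZ}. Cores
combine their iterative sparsification~\cite{NSS4,NSS7} and their refinement
of blockades~\cite[Theorem~6.1]{NSS7} with the critical graphs for
$\alpha\omega$ of~\cite{C5}. Lemma~\ref{lem:coleaf} is the leaf argument
of~\cite[Section~5]{NSS4}. The copy of $T$ in Lemma~\ref{lem:rectangle} is
the one-edge rectangle of~\cite[Lemma~3.4]{TN}, and the chain case of
Lemma~\ref{lem:cells} parallels the nested cuts of~\cite[Lemma~4.3]{TN}.
Following the largest component in a sparse graph is a familiar technique;
see~\cite{BLT,PurePairs} and especially Chudnovsky and Seymour~\cite{Hats}.
To our knowledge, the use of cells and the nested minimisation are new.

Section~\ref{sec:preliminaries} fixes notation and states the quoted results.
Section~\ref{sec:local} contains the structural lemmas, and
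Section~\ref{sec:cores} introduces cores. The blockade is constructed in
Section~\ref{sec:blockade}, and Section~\ref{sec:final} deduces
Theorem~\ref{thm:main}.

\section{Preliminaries and the quoted results}
\label{sec:preliminaries}

Graphs are finite, simple, and nonempty. We write $N(v)$ and $N[v]$ for the
open and closed neighbourhoods of $v$, and $\Delta$ for maximum degree.
Components are identified with their vertex sets, and an
\emph{anticomponent} is a component of the complement. A \emph{copy} of $Q$
in $G$ is an isomorphism from $Q$ onto an induced subgraph of $G$. For
nonempty $S\subseteq V(G)$, put
\[
 \rho(S)=\frac{\min\{\Delta(G[S]),\Delta(\overline G[S])\}}{|S|}.
\]
The set $S$ is \emph{$x$-restricted} if $\rho(S)\leq x$. Note that
$\rho(S)<1$, and that $\rho(X)|X|\leq\rho(S)|S|$ for nonempty $X\subseteq S$.

\subsection{Pairs and blockades}

A pair of disjoint vertex sets is \emph{complete} if all edges between them
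are present, \emph{anticomplete} if none is, and \emph{pure} in either case.
It is \emph{$s$-light} if each vertex of either set has at most $s$
neighbours in the other.

A \emph{blockade} is a sequence $(B_1,\ldots,B_k)$ of disjoint nonempty
vertex sets, called blocks. Its \emph{length} is $k$ and its \emph{width} is
$\min_i|B_i|$. It is \emph{pure} if every two blocks form a pure pair, and
\emph{$s$-semisparse} if every two blocks form a complete or $s$-light pair.
Pure blockades are $s$-semisparse for all $s\geq0$, and both properties
survive shrinking the blocks. The \emph{pattern} of a blockade is the graph
on its indices whose edges record the complete pairs.

\subsection{Restricted sets}

Besides the fact that $P_4$ and $C_4$ are Erd\H{o}s--Hajnal~\cite{EH}, we
quote two theorems.

\begin{theorem}[R\"odl~\cite{Rodl}]
\label{thm:rodl}
For each graph $Q$ and each $x\in(0,1/2)$ there is $\delta>0$ such that every
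$Q$-free graph $G$ has an $x$-restricted set of order at least $\delta|G|$.
\end{theorem}

\begin{theorem}[Buci\'c--Fox--Pham~{\cite[Theorem~4]{BFP}}]
\label{thm:bfp}
If $Q$ is Erd\H{o}s--Hajnal, then there is $K\geq1$ such that, for each
$x\in(0,1/2)$, every graph $G$ has an $x$-restricted set of order at least
$x^K|G|$ or contains at least $(x^K|G|)^{|Q|}$ copies of $Q$.
\end{theorem}

Both are stated in their usual maximum-degree form, as
in~\cite[Theorems~1.1 and~1.3]{HJZ}.

\section{The excluded graph and its local structure}
\label{sec:local}

The graph $T=\overline F$ has
\begin{equation}
 \text{edges }ac,ad,ae,bd,be,ce,cf,ef
 \quad\text{and nonedges }ab,af,bc,bf,cd,de,df.
 \label{eq:T}
\end{equation}
From now on $H$ denotes one of the two graphs below, with the indicated
vertex $g$.
\begin{equation}
\begin{array}{c|c|c|c}
 H & g & H-e & H-g\\ \hline
 T-f=\overline{P_5} & c & P_4\ (c,a,d,b) & C_4\ (a,d,b,e)\\
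 T & f & P_5\ (f,c,a,d,b) & \overline{P_5}
\end{array}
\label{eq:two-cases}
\end{equation}
In both cases $H$-free graphs are $T$-free, the only non-neighbour of $e$ in
$H$ is $d$, and $g$ has exactly two neighbours in $H$, which are adjacent.

\subsection{Two embedding lemmas}

\begin{lemma}[Complete pair from the vertex $e$]
\label{lem:coleaf}
Let $G$ be $H$-free, and let $S\subseteq V(G)$ satisfy
$\Delta(\overline G[S])=y|S|\geq1$. If $G[S]$ contains at least
$t|S|^{|H|-1}$ copies of $H-e$, where $t>0$, then $S$ contains a complete
pair $(X,Y)$ with $|X|\geq t|S|$ and $|Y|\geq(1-8y)|S|$.
\end{lemma}

\begin{proof}
At least $t|S|$ of the copies agree on $V(H)\setminus\{d,e\}$. Let $P$ be the
common image of this set, so $|P|\leq4$. Let $X$ be the set of images of $d$
in these copies, and let $Y$ be the set of vertices of $S\setminus P$
complete to $P$. Then $|Y|\geq|S|-4(y|S|+1)\geq(1-8y)|S|$. The sets $X$ and
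$Y$ are disjoint because $cd\notin E(H)$. Nonadjacent vertices of $X$ and
$Y$, in the roles of $d$ and $e$, would form a copy of $H$ with $P$.
\end{proof}

\begin{lemma}[Pattern seen by a vertex]
\label{lem:pattern}
Let $G$ be $H$-free, and consider a $(W/10)$-semisparse blockade in $G$ whose
blocks all have order $W$. If some vertex $h$ outside the blocks has between
$1$ and $W/2$ neighbours in every block, then the pattern is $(H-g)$-free.
\end{lemma}

\begin{proof}
Suppose the pattern contains a copy of $H-g$. In the two blocks
corresponding to the neighbours of $g$, choose neighbours of $h$. These two
vertices are adjacent, because their blocks form a complete pair. In each
remaining block of the copy in turn, choose a non-neighbour of $h$ that is
nonadjacent to every earlier choice whose block is not complete to the
current one. At most $W/2+4W/10<W$ vertices are forbidden at each step. The
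chosen vertices and $h$ induce $H$, a contradiction.
\end{proof}

\subsection{Cells}

Adapting a term from~\cite{PurePairs}, call a nonempty set $R\subseteq V(G)$
\emph{coherent} if $|N[v]\cap R|\leq|R|/10$ for all $v\in R$, and $R$
contains no anticomplete pair of sets both of order at least $|R|/10$.

Let $R$ be coherent, and let $U\subseteq R$ have order at least $3|R|/10$.
Then $G[U]$ has exactly one component of order at least $|R|/10$, which we
denote by $\Gamma(U)$. Indeed, two such components would be anticomplete. If
there were none, some union of components would have order between $|R|/10$
and $2|R|/10$, and would be anticomplete to the rest of $U$. For $v\in R$ put
\[
                         Z(v)=\Gamma(R\setminus N[v]).
\]
The \emph{cells} of $R$ are the classes of the equivalence relation
$Z(u)=Z(v)$. For a cell $C$, let $Z(C)$ be the common value of $Z$ on $C$.
The pair $(C,Z(C))$ is anticomplete, so
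\begin{equation}
                         |C|<|R|/10.
 \label{eq:cell-size}
\end{equation}

\begin{lemma}[Pure blockades from cells]
\label{lem:cells}
If a coherent set $R$ has $k\geq1$ cells of order at least $s$, then $R$
contains a pure blockade of length at least $\sqrt k$ and width at least
$s/k$.
\end{lemma}

\begin{proof}
We first show that, for $u,v\in R$ with $Z(v)\not\subseteq Z(u)$,
\begin{equation}
             uv\in E(G)\quad\Longleftrightarrow\quad u\notin Z(v).
 \label{eq:adjacency}
\end{equation}
The forward implication is immediate. Suppose $u\notin Z(v)$. Then $u$ has a
neighbour in $Z(v)$, since otherwise $Z(v)$ would be a connected subset of
$R\setminus N[u]$ of order at least $|R|/10$, and so would lie in $Z(u)$. As
$Z(v)$ is a component of $G[R\setminus N[v]]$, it follows that $u\in N[v]$.
Since $u\neq v$, this proves~\eqref{eq:adjacency}.

Order the $k$ cells by inclusion of the distinct sets $Z(C)$. This partial
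order has an antichain or a chain of size at least $\sqrt k$. If $C,C'$ are
incomparable, then~\eqref{eq:adjacency} shows that the adjacency of $u\in C$
and $v\in C'$ depends only on $u$, and also only on $v$. It is therefore
constant, so an antichain is itself a pure blockade.

Now take a chain $Z(C_1)\subsetneq\cdots\subsetneq Z(C_\ell)$. For
$u\in C_i$, the set $\{j:u\in Z(C_j)\}$ is a possibly empty final segment of
$\{i+1,\ldots,\ell\}$, so it takes at most $k$ values. Choose
$B_i\subseteq C_i$ of order at least $s/k$ on which it is constant. For
$i<j$, the set $B_i$ is either contained in $Z(C_j)$ or disjoint from it. By
\eqref{eq:adjacency}, it is accordingly anticomplete or complete to $C_j$.
Thus $(B_1,\ldots,B_\ell)$ is pure.
\end{proof}

\begin{lemma}[Anticomponents lie in cells]
\label{lem:rectangle}
Let $G$ be $T$-free, let $R$ be coherent, and let $r,h\notin R$ be distinct
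and nonadjacent. Suppose that $r$ is complete to $R$ and that $h$ has at most
$|R|/2$ neighbours in $R$. Then each anticomponent of $G[N(h)\cap R]$ is
contained in a single cell.
\end{lemma}

\begin{proof}
Put $U=R\setminus N(h)$, and for $x\in N(h)\cap R$ put
$Z'(x)=\Gamma(U\setminus N(x))$. Let $x,x'\in N(h)\cap R$ be distinct and
nonadjacent. The set $U\setminus(N(x)\cup N(x'))$ has order at least
$3|R|/10$, so we may put
\[
                   P=\Gamma\bigl(U\setminus(N(x)\cup N(x'))\bigr).
\]
Suppose that $v\in U\setminus P$ has a neighbour $z\in P$. Then $v$ is
adjacent to at least one of $x,x'$, say to $x$. If it is not adjacent to
$x'$, then
\[
                 (a,b,c,d,e,f)\longmapsto(x,x',v,h,r,z)
\]
is a copy of $T$: the two lists in~\eqref{eq:T} become the edges
$xv$, $xh$, $xr$, $x'h$, $x'r$, $vr$, $vz$, $rz$ and the nonedges
$xx'$, $xz$, $x'v$, $x'z$, $vh$, $hr$, $hz$. So every such $v$ is adjacent
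to both $x$ and $x'$. Hence $P$ is a component of both $G[U\setminus N(x)]$
and $G[U\setminus N(x')]$, and
\begin{equation}
                         Z'(x)=Z'(x').
 \label{eq:same-component}
\end{equation}

It remains to show that $Z'(x)=Z(x)$ for every $x\in N(h)\cap R$. If not,
some vertex $x'\in R\setminus N[x]$ outside $Z'(x)$ has a neighbour in
$Z'(x)$. This vertex is not in $U$, because $Z'(x)$ is a component of
$G[U\setminus N(x)]$. So $x'\in N(h)$, and~\eqref{eq:same-component} applies.
But then $x'$ has a neighbour in $Z'(x')$, which is impossible.
\end{proof}

\section{The quantitative reduction to cores}
\label{sec:cores}

\begin{definition}[Gauges and cores]
\label{def:core}
Let $G$ be a graph, let $m\geq2$ be an integer, and let $w>0$. Call a vertex
set \emph{large} if its order is at least $w$, and suppose that no large set
is $(1/m)$-restricted. An \emph{$(m,w)$-gauge} is a function $\mu$ from the
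large sets to the interval $[1,m]$ such that, for large $X$ and $Y$,
\begin{enumerate}[label=(G\arabic*)]
 \item $\mu(X)\leq\mu(Y)$ if $X\subseteq Y$;
 \item $\mu(X)+\mu(Y)\leq\mu(X\cup Y)$ if $(X,Y)$ is a pure pair.
\end{enumerate}
For a positive integer $q$, a \emph{$q$-core} of a large set $A$ is a large
subset $S\subseteq A$ that minimises
\[
                 \varphi_q(S)=\frac{\mu(S)^{8q^2}\rho(S)^q}{|S|}.
\]
\end{definition}

\begin{lemma}[Properties of a core]
\label{lem:core}
Suppose that $H-e$ is Erd\H{o}s--Hajnal. There is an integer $q_0\geq5$,
depending only on $H$, with the following property. In the setting of
Definition~\ref{def:core}, let $G$ be $H$-free, let $q\geq q_0$, and let $S$
be a $q$-core of a set $A$ with $|A|\geq m^{9q^2}w$. Put $y=\rho(S)$. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
 \item $|S|\geq m^{-8q^2-q}|A|\geq m^{2q}w$, and every subset of $S$ of order
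       at least $y^{2q}|S|$ is large;
 \item $\mu(X)\geq(|X|/|S|)^{1/(4q)}\mu(S)$ for every large $X\subseteq S$;
 \item no subset of $S$ of order greater than $y^q|S|$ is $y^2$-restricted;
 \item $y\leq1/100$;
 \item there are no $X,Y\subseteq S$ with
       \[
        |X|\geq y^{2q}|S|,\qquad |Y|\geq(1-8y)|S|,\qquad
        \mu(X)+\mu(Y)\leq\mu(S);
       \]
 \item $\Delta(G[S])=y|S|\geq1$, and $S$ is coherent.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\delta$ from Theorem~\ref{thm:rodl} with $Q=H$ and $x=1/200$, and take
$K$ from Theorem~\ref{thm:bfp} with $Q=H-e$. Choose $q_0\geq5K$ with
$2^{-q_0}\leq\delta$.

Since $S$ is large, $y>1/m$. Hence
$m^{-q}/|S|\leq\varphi_q(S)\leq\varphi_q(A)\leq m^{8q^2}/|A|$, and (i)
follows. Also $y|S|\geq1$, because $y|S|$ is a positive integer.

Let $X\subseteq S$ be large, and put $t=|X|/|S|$. The minimality of $S$ gives
\begin{equation}
 \left(\frac{\mu(X)}{\mu(S)}\right)^{8q^2}
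 \left(\frac{\rho(X)}{y}\right)^{q}\geq t.
 \label{eq:minimal}
\end{equation}
As $\rho(X)/y\leq1/t$, the first factor is at least $t^{q+1}\geq t^{2q}$,
which is (ii). As $\mu(X)\leq\mu(S)$, we also obtain
\begin{equation}
                         \rho(X)\geq t^{1/q}y,
 \label{eq:rho-bound}
\end{equation}
which implies (iii). Theorem~\ref{thm:rodl} gives a $(1/200)$-restricted set
$X\subseteq S$ with $t\geq2^{-q}$. It is large because $|S|\geq m^{2q}w$, so
\eqref{eq:rho-bound} gives $y/2\leq1/200$. This proves (iv).

Sets $X,Y$ as in (v) are large by (i) and (iv). By (ii) they would satisfy
\[
 1\geq\frac{\mu(X)+\mu(Y)}{\mu(S)}\geq y^{1/2}+(1-8y).
\]
This forces $y\geq1/64$, contrary to (iv), and proves (v).

For (vi), suppose that $\Delta(\overline G[S])=y|S|$. Apply
Theorem~\ref{thm:bfp} to $G[S]$ with $x=y^2$. Its first outcome is excluded
by (iii), since $2K<q$. So $G[S]$ contains at least
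$y^{10K}|S|^{|H|-1}\geq y^{2q}|S|^{|H|-1}$ copies of $H-e$.
Lemma~\ref{lem:coleaf} now gives a complete pair, which contradicts (v) by
(G1) and (G2). Thus $\Delta(G[S])=y|S|$, and in particular
$|N[v]\cap S|\leq2y|S|\leq|S|/10$ for all $v\in S$. Finally, an anticomplete
pair in $S$ with both sides of order at least $|S|/10$ would give
$\mu(S)\geq2\cdot10^{-1/(4q)}\mu(S)>\mu(S)$ by (ii). Hence $S$ is coherent.
\end{proof}

\section{Extraction of a semisparse blockade}
\label{sec:blockade}

\begin{theorem}[Restricted set or semisparse blockade]
\label{thm:blockade}
Suppose that $H-e$ is Erd\H{o}s--Hajnal. There is an integer $D\geq1$ such
that, for every integer $m\geq2$, every $H$-free graph $G$ contains one of
the following:
\begin{enumerate}
 \item a $(1/m)$-restricted set of order at least $|G|/m^D$;
 \item a $(W/m)$-semisparse blockade of length $m$ whose blocks all have the
       same order $W\geq|G|/m^D$.
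\end{enumerate}
\end{theorem}

\begin{proof}
Put $n=|G|$ and
\[
 q=q_0,\qquad L=50q^2,\qquad D=2L+5,\qquad
 w=\frac{n}{m^{L}},\qquad s=\frac{n}{m^{2L+3}}.
\]
Suppose that neither outcome holds. Then no set of order at least $w$ is
$(1/m)$-restricted. Since blocks can be trimmed to a common order, also
\begin{equation}
 \text{$G$ has no pure blockade of length $m$ and width at least $s/m^2$,}
 \label{eq:no-pure}
\end{equation}
and $G$ has no $(w/m)$-semisparse blockade of length $m$ and width at least
$w$.

For a set $S$ of order at least $w$, let $\mu(S)$ be the greatest length of a
$(w/m)$-semisparse blockade in $S$ of width at least $w$. Thus
$1\leq\mu(S)<m$. If $(B_1,\ldots,B_k)$ is any such blockade in $S$, then
replacing each $B_i$ by a longest such blockade inside it shows that
\begin{equation}
                  \mu(B_1)+\cdots+\mu(B_k)\leq\mu(S).
 \label{eq:superadditive}
\end{equation}
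In particular, $\mu$ is an $(m,w)$-gauge.

\medskip
\noindent\emph{Two nested cores.}
Let $S$ be a $2q$-core of $V(G)$, and put $y=\rho(S)$.
Lemma~\ref{lem:core} applies because $n\geq m^{36q^2}w$. By part~(vi), there
is $r\in S$ for which $A=N(r)\cap S$ has order $y|S|$. By part~(i),
\[
             |A|\geq m^{-32q^2-2q-1}n\geq m^{9q^2}w.
\]
So Lemma~\ref{lem:core} also applies to a $q$-core $R$ of $A$. We claim that
\begin{equation}
                         |R|\geq y^{2q+2}|S|.
 \label{eq:R-size}
\end{equation}
Put $t=|R|/|S|$ and $\lambda=(\mu(R)/\mu(S))^{8q^2}(\rho(R)/y)^q$. The choice
of $R$ gives
\[
 \varphi_q(R)\leq\varphi_q(A)\leq\frac{\mu(S)^{8q^2}}{y|S|},
 \qquad\text{so}\qquad \lambda\leq\frac{t}{y^{q+1}}.
\]
The choice of $S$ gives $\varphi_{2q}(R)\geq\varphi_{2q}(S)$, so
\[
 t\leq\left(\frac{\mu(R)}{\mu(S)}\right)^{32q^2}
      \left(\frac{\rho(R)}{y}\right)^{2q}
  \leq\lambda^2\leq\frac{t^2}{y^{2q+2}}.
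\]
This proves~\eqref{eq:R-size}.

\medskip
\noindent\emph{Small cells cover half of $R$.}
The set $R$ is coherent, and $|R|\geq m^{2q}w\geq m^{10}w$. Let
$C_1,\ldots,C_k$ be its cells of order at least $s$, listed from largest to
smallest, and let $X_0$ be the union of the other cells.
Lemma~\ref{lem:cells} and~\eqref{eq:no-pure} give $k<m^2$.

Suppose that $|C_j|\geq|R|/j^3$ for some $j$ with $2\leq j\leq k$. By
Lemma~\ref{lem:cells}, the set $R$ contains a pure blockade of length at
least $\sqrt j$ and width at least $|R|/j^4\geq|R|/m^8\geq w$. Then
\eqref{eq:superadditive} and Lemma~\ref{lem:core}(ii) give
$\mu(R)\geq\sqrt j\cdot j^{-1/q}\mu(R)>\mu(R)$, a contradiction. Using
\eqref{eq:cell-size} for $C_1$, we conclude that
\[
 |X_0|\geq\Bigl(1-\frac1{10}-\sum_{j\geq2}j^{-3}\Bigr)|R|\geq\frac{|R|}{2}.
\]

\medskip
\noindent\emph{A light pair in $S$.}
Let $Y$ be the set of vertices of $S\setminus N[r]$ with at most $|R|/2$
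neighbours in $R$. Since $\Delta(G[S])=y|S|$, at most $2y|S|$ vertices of $S$
have more than $|R|/2$ neighbours in $R$. Also $|N[r]\cap S|\leq2y|S|$. Hence
$|Y|\geq(1-4y)|S|$.

Let $h\in Y$. By Lemma~\ref{lem:rectangle}, each anticomponent of
$G[N(h)\cap X_0]$ lies in one cell, and so has order less than $s$. If
$|N(h)\cap X_0|\geq2ms$, we could greedily form $m$ disjoint unions of these
anticomponents, each of order in $[s,2s)$. The unions would be pairwise
complete, contrary to~\eqref{eq:no-pure}. Therefore
\[
             |N(h)\cap X_0|<2ms\leq\frac{w^2}{mn}\leq\frac wm.
\]
It follows that there are at most $w^2/m$ edges between $X_0$ and $Y$. So at
most $w$ vertices of $X_0$ have more than $w/m$ neighbours in $Y$. Delete
them, and call the remaining set $X$. The pair $(X,Y)$ is $(w/m)$-light, and
by~\eqref{eq:R-size},
\[
       |X|\geq\frac{|R|}{2}-w\geq\frac{|R|}{4}\geq y^{2q+3}|S|\geq y^{4q}|S|.
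\]
Both $X$ and $Y$ are large, so $\mu(X)+\mu(Y)\leq\mu(S)$
by~\eqref{eq:superadditive}. This contradicts Lemma~\ref{lem:core}(v) for the
$2q$-core $S$.
\end{proof}

\section{Block selection and the polynomial bound}
\label{sec:final}

\begin{proposition}
\label{prop:step}
In either row of~\eqref{eq:two-cases}, if $H-e$ and $H-g$ are
Erd\H{o}s--Hajnal, then so is $H$.
\end{proposition}

\begin{proof}
Let $\gamma\in(0,1]$ be an exponent for $H-g$ in~\eqref{eq:EH}, and take $D$
from Theorem~\ref{thm:blockade}. Choose integers $p$ and $q\geq q_0$ with
\[
                  (p-1)\gamma\geq3,\qquad q>(p+1)D.
\]
Let $G$ be $H$-free with $|G|\geq2$, and put
\[
       \mu(S)=\alpha(G[S])\,\omega(G[S]),\qquad m=w=3\mu(V(G)).
\]
A $(1/m)$-restricted set $U$ of order at least $m$ would contain, by greedy
selection, a stable set or clique of order at least
$|U|/(|U|/m+1)\geq m/2>\hom(G)$. So there is no such set. On an anticomplete
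pair the stability numbers add, and on a complete pair the clique numbers
add; this gives (G2). Thus $\mu$ is an $(m,w)$-gauge.

It suffices to prove that $|G|<m^{9q^2+1}$, since
$m\leq3\hom(G)^2\leq\hom(G)^4$. Suppose otherwise. Let $S$ be a $q$-core of
$V(G)$, so that Lemma~\ref{lem:core} applies, and put
\[
             y=\rho(S),\qquad k=\lceil y^{-p}\rceil\leq y^{-p-1}.
\]
Then $1/k\leq y^4$ and $|S|/k^D>y^q|S|$. Apply Theorem~\ref{thm:blockade} to
$G[S]$ with parameter $k$. Its first outcome is excluded by
Lemma~\ref{lem:core}(iii). Hence $S$ contains a $(W/k)$-semisparse blockade
$(B_1,\ldots,B_k)$ whose blocks have order $W>y^q|S|$. For $h\in S$, put
\[
       I(h)=\{i:h\notin B_i\text{ and }1\leq|N(h)\cap B_i|\leq W/2\}.
\]

We claim that $|I(h)|<yk$ for all $h\in S$. By Lemma~\ref{lem:pattern}, the
pattern induced on $I(h)$ is $(H-g)$-free. If $|I(h)|\geq yk$, it therefore
has a stable set or clique $J$ with $|J|\geq(yk)^\gamma\geq y^{-3}$. Put
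$U=\bigcup_{i\in J}B_i$. The maximum degree of $G[U]$ in the first case, and
of $\overline G[U]$ in the second, is at most
\[
 W+\frac{|J|W}{k}=\Bigl(\frac1{|J|}+\frac1k\Bigr)|U|
                 \leq2y^3|U|\leq y^2|U|.
\]
Since $|U|\geq W>y^q|S|$, this contradicts Lemma~\ref{lem:core}(iii) and
proves the claim.

By averaging, some index $i$ belongs to $I(h)$ for at most $y|S|$ vertices
$h\in S$. Since $\Delta(G[S])=y|S|$, at most $2y|S|$ vertices of $S$ have
more than $W/2$ neighbours in $B_i$. Also $|B_i|\leq|S|/k\leq y|S|$.
Consequently $B_i$ is anticomplete to a set $Y\subseteq S$ of order at least
$(1-4y)|S|$. As $|B_i|>y^q|S|$ and $\mu(B_i)+\mu(Y)\leq\mu(S)$, this
contradicts Lemma~\ref{lem:core}(v).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The graphs $P_4$ and $C_4$ are Erd\H{o}s--Hajnal. Applying
Proposition~\ref{prop:step} to the first row of~\eqref{eq:two-cases} shows
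that $\overline{P_5}$ is Erd\H{o}s--Hajnal, and hence so is $P_5$. These are
the hypotheses for the second row. Therefore $T$ is Erd\H{o}s--Hajnal, and so
is its complement $F$.
\end{proof}

\end{document}
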